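\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\cE}{\mathcal E}
\newcommand{\cA}{\mathcal A}
\newcommand{\cN}{\mathcal N}
\newcommand{\ep}{\varepsilon}

\title[Spatial asymptotics: a short proof]{A short proof of the spatial
asymptotics for parabolic Anderson models with Gaussian noise}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
X.~Chen [\emph{Ann. Probab.} \textbf{44} (2016) 1535--1598] determined the
almost sure growth of $\log\max_{|x|\le R}u(t,x)$ for the parabolic Anderson
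equation driven by a Gaussian noise that is white or fractional in time and
space. For the $(1+1)$-white noise his result reads
\[
\lim_{R\to\infty}(\log R)^{-2/3}\log\max_{|x|\le R}u(t,x)
=\frac34\Big(\frac{2t}{3}\Big)^{1/3}\qquad\text{a.s.}
\]
We give a short proof of his limit laws, in all his settings and with the exact
constants. One argument covers both the white and the fractional noises. The
high moments are computed by conditioning on a few of the Brownian paths in the
moment formula, which makes the others independent. The lower bound for the
maximum is a second moment calculation. No compactness argument, large
deviation principle or localization of the equation is used.
\end{abstract}

\maketitle

\section{Introduction}

We study the height of the tallest peaks, at a fixed time $t>0$, of the
solution to
\begin{equation}\label{pam}
\frac{\partial u}{\partial t}=\frac12\Delta u+\theta V(t,x)u,
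\qquad u(0,x)=u_0(x),\qquad x\in\R^d.
\end{equation}
Here $\theta>0$, the function $u_0$ is deterministic with
$0<\inf u_0\le\sup u_0<\infty$, and $V$ is a centered generalized Gaussian
field with
\[
\operatorname{Cov}\big(V(r,x),V(s,y)\big)=\gamma_0(r-s)\gamma(x-y),
\qquad \gamma(x)=\int_{\R^d}e^{i\xi\cdot x}\mu(d\xi).
\]
For noises that are white in time, the order of $\log\max_{|x|\le R}u(t,x)$ was
found by Conus, Joseph and Khoshnevisan \cite{CJK} and Conus et al.\
\cite{CJKS}. Chen \cite{Chen} proved that the normalized maximum converges,
computed the limit, and allowed correlation in time.

Our aim is a simpler proof of the five limit laws of \cite{Chen} (Theorems 1.1,
1.2, 1.3, 1.6 and 1.7 there). One of them concerns bounded $\gamma$. The others
concern the six combinations in Table~\ref{tab}. The restrictions in the table
are those under which the solutions in \cite{Chen} are constructed. In all six
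cases $\gamma\ge0$, $\gamma(cx)=c^{-\alpha}\gamma(x)$ for $c>0$, and $\mu$
gives mass $Cr^\alpha$ to the centered ball of radius $r$.

\begin{table}[ht]
\caption{Time covariances (1), (2) and space covariances (I)--(III)}\label{tab}
\begin{tabular}{lll}
\hline
(1) & $\gamma_0(s)=|s|^{-\alpha_0}$ & $\alpha_0\ge0$, \ $2\alpha_0+\alpha<2$\\
(2) & $\gamma_0=\delta_0$ & $\alpha<2$; \ we put $\alpha_0=1$\\
\hline
(I) & $\gamma(x)=|x|^{-\alpha}$ & $0<\alpha<d$\\
(II) & $\gamma(x)=\prod_{i=1}^d|x_i|^{-\alpha_i}$ &
 $\alpha_i=2-2H_i\in(0,1)$, \ $\alpha=\sum_i\alpha_i$\\
(III) & $\gamma=\delta_0$ & $d=1$, \ $\alpha=1$\\
\hline
\end{tabular}
\end{table}

We write $\E,\P$ for the noise and $\E_x,\P_x$ for independent Brownian motions
$B=B_1,B_2,\dots$ started at $x$. The heat kernel is $p_s$. Maxima refer to the
version of $u(t,\cdot)$ that is continuous in space.

\subsection{Results under Feynman--Kac representation}
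For bounded $\gamma$, and in regime (1), the solution is taken in the
Stratonovich sense:
\begin{equation}\label{FK}
u(t,x)=\E_0\big[u_0(x+B(t))e^{\theta X(x)}\big],\qquad
X(x)=\int_0^tV(t-s,x+B(s))\,ds.
\end{equation}

\begin{theorem}[Chen]\label{th1}
Suppose that $\mu$ has a density and $\int(1+|\xi|^\delta)\mu(d\xi)<\infty$ for
some $\delta>0$. Suppose that $\gamma_0\ge0$ and
$\int_0^t\!\int_0^t\gamma_0(r-s)\,dr\,ds<\infty$, and put
$\sigma^2=\gamma(0)\int_0^t\!\int_0^t\gamma_0(r-s)\,dr\,ds$. Then
\[
\lim_{R\to\infty}(\log R)^{-1/2}\log\max_{|x|\le R}u(t,x)
=\theta\sigma\sqrt{2d}\qquad\text{a.s.}
\]
\end{theorem}

Let $\cA$ be the class of measurable $g$ on $[0,1]\times\R^d$ such that
$g(s,\cdot)\in W^{1,2}(\R^d)$ and $\|g(s,\cdot)\|_2=1$ for every $s$, and
\[
\mathcal K(g):=\frac12\int_0^1\!\!\int_{\R^d}|\nabla_xg(s,x)|^2\,dx\,ds<\infty.
\]
For a spatial kernel $\zeta$ define
\begin{equation}\label{var}
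\cE[\zeta]=\sup_{g\in\cA}\Big\{\int_0^1\!\!\int_0^1\!\!\int_{\R^d\times\R^d}
\gamma_0(r-s)\zeta(x-y)g^2(r,x)g^2(s,y)\,dx\,dy\,dr\,ds-\mathcal K(g)\Big\}.
\end{equation}
In regime (1), $\cE[\gamma]$ is the constant $\cE(\alpha_0,d,\gamma)$ of
\cite{Chen}.

\begin{theorem}[Chen]\label{th2}
In regime {\rm(1)}, with $\gamma$ of type {\rm(I)}, {\rm(II)} or {\rm(III)},
almost surely
\begin{equation}\label{main}
\lim_{R\to\infty}\frac{\log\max_{|x|\le R}u(t,x)}{(\log R)^{2/(4-\alpha)}}
=\frac{4-\alpha}{4}\Big(\frac{4\cE[\gamma]}{2-\alpha}\Big)^{\frac{2-\alpha}{4-\alpha}}
\theta^{\frac4{4-\alpha}}\,d^{\frac2{4-\alpha}}\,
t^{\frac{4-\alpha-2\alpha_0}{4-\alpha}}.
\end{equation}
\end{theorem}

\subsection{Results for mild solutions}
In regime (2), $u$ is the It\^o--Walsh mild solution. The expression in braces
in \eqref{var} is now a single integral over $s$, so the supremum may be
restricted to functions $g$ that do not depend on $s$:
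\[
\cE[\gamma]=\sup_{\|g\|_2=1}\Big\{\int_{\R^d\times\R^d}
\gamma(x-y)g^2(x)g^2(y)\,dx\,dy-\frac12\|\nabla g\|_2^2\Big\}.
\]
This is the constant $\cE(d,\gamma)$ of \cite{Chen}. It equals $1/6$ for type
(III); see Lemma~\ref{A3}.

\begin{theorem}[Chen]\label{th3}
In regime {\rm(2)}, with $\gamma$ of type {\rm(I)}, {\rm(II)} or {\rm(III)},
\eqref{main} holds with $\alpha_0=1$. In particular, for the $(1+1)$-white
noise, the Hopf--Cole solution $\log u$ of the KPZ equation satisfies
\[
\lim_{R\to\infty}(\log R)^{-2/3}\max_{|x|\le R}\log u(t,x)
=\frac34\,\theta^{4/3}\Big(\frac{2t}3\Big)^{1/3}\qquad\text{a.s.}
\]
\end{theorem}

\subsection{Discussion and comment}
As in \cite{Chen}, the constants come from the asymptotics of $\E u(t,0)^m$ as
$m\to\infty$. The proof there treats the two regimes separately. In regime (1)
the moments are obtained from the large deviation theorem of Chen, Hu, Song and
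Xing \cite{CHSX}, and the lower bound for the maximum from a conditional
Gaussian comparison. In regime (2) the moments are obtained by folding onto a
torus and covering a set of occupation fields by nets, and the lower bound from
the localized Picard iterations of \cite{CJK,CJKS}. Later work on rough noise
\cite{CHNT} and on compactly supported data \cite{HL} also passes through high
moments and localization, or through Gaussian arguments for a mollified
equation. The proof in \cite{CHNT} uses the mean-field limit of \cite{CP}. For
the $(1+1)$-white noise there are also routes to moments and tails that exploit
its special structure \cite{Chen15,CG}. The proof below differs in three
places.

\emph{High moments.} The moment formula involves $m$ mutually attracting
Brownian paths. We express their energy as an average, over the subsets $S$ of
about $\sqrt m$ paths, of the energy of the other paths in the field created by
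$S$. Given the paths in $S$, the others are independent, and only a one-particle
bound is needed. The idea of splitting the particles into two groups comes from
the ground state estimates of L\'evy-Leblond \cite{LL} and Lieb and Yau
\cite{LY}; the form closest to ours is in Lewin \cite[Section 3]{Lewin}. We
apply it to whole paths through Jensen's inequality. It then needs no
Hamiltonian, and so it works equally well for noises correlated in time.

\emph{Lower bounds.} One application of H\"older's inequality to the moment
formula shows that $u(t,0)^m$ and $u(t,z)^m$ are almost uncorrelated for distant
$z$. The second moment method, familiar from the random energy model
\cite{Kistler}, does the rest. No independent approximations are constructed.

\emph{Upper bounds.} A mesh of size $R^{-\delta}$ costs only a factor
$R^{d\delta}$. Ordinary H\"older continuity is therefore enough, with no control
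of the constants as the order of the moment grows.

The remaining devices are also borrowed. The linearization in the lower moment
bound and the treatment of the mollification error follow the plan of
\cite[Section 3.2]{Chen}. Lemma~\ref{A1} combines a Fourier bound found in
\cite[Section 3]{HHNT} with Khas'minskii's iteration. Lemma~\ref{A2} is a variant
of \cite[Proposition 3.1]{CHSX}. For the use of hypercontractivity in
Section~\ref{con}, compare \cite{Le,BQS}. All these steps are proved here.

Besides classical tools (Slepian's lemma, Nelson's hypercontractivity,
Kolmogorov's continuity theorem and the spectral theorem), we quote only the
construction of the solution and its moment formula. Fix $t$ and write
$u(x)=u(t,x)$. Let $\gamma_\ep=p_\ep*\gamma$, let $X_\ep$ be defined as in
\eqref{FK} with $V$ replaced by its spatial mollification $p_{\ep/2}*V$, and put
\[
Q^\ep_{jk}(z)=\int_0^t\!\!\int_0^t\gamma_0(r-s)\,
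\gamma_\ep\big(z+B_j(r)-B_k(s)\big)\,dr\,ds .
\]
The following facts hold in the settings of Table~\ref{tab}. For regime (1), see
\cite[Sections 3, 4 and 6]{HNS} and \cite[Section 4]{HHNT}. For regime (2), see
\cite[Theorem 5.3]{HN}, \cite[Theorem 3.1]{Conus} and \cite[Section 3]{HHNT}.
\begin{enumerate}
\item[(F1)] For $j\ne k$, $Q^\ep_{jk}(z)$ converges in probability as $\ep\to0$
to a limit $Q_{jk}(z)\ge0$. For types (I) and (II) the limit is the same integral
with $\gamma$ in place of $\gamma_\ep$. In regime (1), $Q^\ep_{jj}(0)$ converges
as well, and $\sup_\ep\E_0\exp\{\lambda Q^\ep_{11}(0)\}<\infty$ for all $\lambda$.
\item[(F2)] Let $w_j^\ep=\exp\{\theta^2Q^\ep_{jj}(0)/2\}$ in regime (1) and
$w^\ep_j=1$ in regime (2). Then $u(x)$ is the $L^2$-limit of
\[
u_\ep(x)=\E_0\Big[u_0(x+B(t))\,w_1^\ep
\exp\Big\{\theta X_\ep(x)-\frac{\theta^2}2Q_{11}^\ep(0)\Big\}\Big].
\]
\item[(F3)] If $u_0\equiv1$, then
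\[
\E\prod_{j=1}^mu(x_j)=\E_0\exp\Big\{\frac{\theta^2}2
\sum_{j,k=1}^mQ_{jk}(x_j-x_k)\Big\}<\infty,
\]
where the terms $j=k$ are omitted in regime (2).
\end{enumerate}
Formula (F3) is often stated for equal points $x_j$. In general it follows in
the same way, by taking the Gaussian expectation of $\prod_ju_\ep(x_j)$ and
letting $\ep\to0$; uniform integrability comes from (F1) and Lemma~\ref{A1}. In
the setting of Theorem~\ref{th1}, the formulas of regime (1) hold with $\ep=0$,
and $|Q_{jk}|\le\sigma^2$. There we assume $\sigma>0$, since otherwise $X=0$ and
the theorem is trivial.

By (F2), $u$ lies between $\inf u_0$ and $\sup u_0$ times the solution with
initial value $1$. \emph{From now on we take $u_0\equiv1$}, so that $u(\cdot)$ is
stationary. Put $M(m)=\E u(0)^m$. In the settings of Table~\ref{tab} let
\[
q=\frac{4-\alpha}{2-\alpha},\qquad
\beta=\frac{\theta^2}{2}\,t^{2-\alpha_0-\alpha/2},\qquad
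A=\beta^{2/(2-\alpha)}\cE[\gamma],
\]
and in the setting of Theorem~\ref{th1} let $q=2$ and $A=\theta^2\sigma^2/2$.
Proposition~\ref{moments} states that $0<A<\infty$ and $\log M(m)\sim Am^q$. With
\[
\Phi(\kappa)=A\kappa^q,\qquad \ell=(\log R)^{1/q},\qquad a=(\log R)^{1-1/q},
\]
this means that
\begin{equation}\label{MR}
M(m)=R^{\Phi(\kappa)+o(1)}\qquad\text{whenever } m/\ell\to\kappa>0 .
\end{equation}
Define $\kappa_*$ and $c_*$ by
\begin{equation}\label{cstar}
\kappa_*\Phi'(\kappa_*)-\Phi(\kappa_*)=d,\qquad
c_*=\Phi'(\kappa_*)=qA^{1/q}\Big(\frac d{q-1}\Big)^{1-1/q}.
\end{equation}
Substituting the values of $q$ and $A$ shows that each of the three theorems
asserts
\[
a^{-1}\log\max_{|x|\le R}u(x)\longrightarrow c_*\qquad\text{a.s.}
\]
We say that an event depending on $R$ is \emph{likely} if its probability is
$1-O(R^{-v})$ for some $v>0$. The maximum is monotone in $R$. By the
Borel--Cantelli lemma along $R=2^n$, it is therefore enough to show that
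$\log\max_{|x|\le R}u(x)\ge ca$ is likely for each $c<c_*$, and that
$\log\max_{|x|\le R}u(x)\le ca$ is likely for each $c>c_*$.

Section~\ref{lo} proves the first statement, given \eqref{MR}. Section~\ref{mo},
which does not use Section~\ref{lo-t}, proves \eqref{MR}. Section~\ref{con} gives
the continuity estimate, and Section~\ref{tail} the tail asymptotics and the
second statement. Three auxiliary lemmas are proved in the Appendix.

\section{Lower bounds}\label{lo}

\subsection{The setting of Theorem \ref{th1}}
For $r>0$ let $G=\{\sup_{s\le t}|B(s)|\le r\}$ and $Y(x)=\E_0[X(x)\mid G]$.
Jensen's inequality in \eqref{FK} gives
\begin{equation}\label{jensen}
\log u(x)\ge\theta Y(x)+\log\P_0(G).
\end{equation}
The field $Y$ is stationary, centered and Gaussian. Its covariance at distance
$z$ is $\int_0^t\!\int_0^t\gamma_0$ times an average of $\gamma$ over the ball of
radius $2r$ about $z$. Hence its variance $\sigma_r^2$ tends to $\sigma^2$ as
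$r\to0$. For fixed $r$, its covariance vanishes at infinity by the
Riemann--Lebesgue lemma.

Fix small $r$ and $\rho\in(0,1)$. Choose $L$ so that the correlations of $Y$
between distinct points of $L\Z^d$ are at most $\rho$, and let
$\cN=\{z\in L\Z^d:|z|\le R\}$. By Slepian's lemma, $\max_{\cN}Y/\sigma_r$
stochastically dominates $\sqrt{1-\rho}\,\max_{z\in\cN}U_z+\sqrt\rho\,U$, where
$U$ and the $U_z$ are independent standard normal variables. Since
$\#\cN\asymp R^d$, the events $\max_\cN U_z\ge(1-\rho)\sqrt{2d\log R}$ and
$U\ge-\sqrt{2d\log R}$ are likely. So it is likely that
\[
\max_\cN Y\ge\sigma_r\big((1-\rho)^{3/2}-\rho^{1/2}\big)\sqrt{2d\log R}.
\]
As $r$ and $\rho$ can be arbitrarily small, \eqref{jensen} gives the lower bound.

\subsection{The setting of Theorems \ref{th2} and \ref{th3}}\label{lo-t}
Let $\kappa>0$, $m=\lfloor\kappa\ell\rfloor$ and $c_-<\Phi'(\kappa)<c_+$. Define
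\[
Y_z=u(z)^m\,\mathbf 1\{c_-a\le\log u(z)\le c_+a\}.
\]
Since $ma\le\kappa\log R$, we have $Y_z\le R^{\kappa c_+}$. The first lemma says
that the truncation loses almost nothing. It uses only \eqref{MR}.

\begin{lemma}\label{window}
There is $v>0$ such that $\E Y_0\ge(1-R^{-v})M(m)$ for large $R$.
\end{lemma}

\begin{proof}
For $0<h<\kappa$ and $n=\lfloor h\ell\rfloor$,
\begin{align*}
M(m)-\E Y_0&\le M(m+n)e^{-nc_+a}+M(m-n)e^{nc_-a}\\
&=R^{\Phi(\kappa+h)-hc_++o(1)}+R^{\Phi(\kappa-h)+hc_-+o(1)}.
\end{align*}
For small $h$, both $\Phi(\kappa+h)-hc_+$ and $\Phi(\kappa-h)+hc_-$ are less than
$\Phi(\kappa)$.
\end{proof}

\begin{lemma}\label{decor}
For each $\delta>0$ there is $v>0$ such that, for large $R$ and all
$z\in R^\delta\Z^d\setminus\{0\}$,
\[
\E\big[u(0)^mu(z)^m\big]\le(1+R^{-v})M(m)^2.
\]
\end{lemma}

\begin{proof}
Apply (F3) with $m$ points at $z$ and $m$ points at $0$. Write the exponent as
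$H+W(z)$, where $H$ collects the terms within the two groups and
$W(z)=\theta^2\sum_{j\le m<k}Q_{jk}(z)$ those between them. Then
\[
\E_0e^H=M(m)^2\ge1,\qquad \E_0e^{H+W(0)}=M(2m).
\]
Put $L=R^\delta\ge16$ and $G=\{\max_{j\le2m}\sup_{s\le t}|B_j(s)|\le\sqrt L\}$. We
claim that
\begin{equation}\label{rho}
W(z)\le\rho W(0)\quad\text{on }G,\qquad \rho=(4/\sqrt L)^{\alpha_*},
\end{equation}
where $\alpha_*=\min_i\alpha_i$ for type (II) and $\alpha_*=\alpha$ otherwise.
Indeed, on $G$ every difference $x=B_j(r)-B_k(s)$ has $|x|\le2\sqrt L\le L/2$, so
that $|z+x|\ge L/2\ge(\sqrt L/4)|x|$. This gives \eqref{rho} for type (I), and
$W(z)=0$ for type (III). For type (II), the same inequality holds in each
coordinate with $z_i\neq0$, and the other factors of $\gamma$ are unchanged.

By \eqref{rho} and H\"older's inequality,
\[
\E_0\big[e^{H+W(z)};G\big]\le\big(\E_0e^H\big)^{1-\rho}
\big(\E_0e^{H+W(0)}\big)^\rho\le M(m)^2M(2m)^\rho .
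\]
Here $\log M(2m)=O(\log R)$ and $\rho=O(R^{-\delta\alpha_*/2})$, so
$M(2m)^\rho-1$ is at most a negative power of $R$.

For the complement of $G$, let $\tilde u$ be the solution with $\theta$ replaced
by $\sqrt2\,\theta$. By (F3) and \eqref{MR} applied to $\tilde u$,
\[
\E_0e^{2H+2W(z)}=\E\big[\tilde u(0)^m\tilde u(z)^m\big]
\le\E\tilde u(0)^{2m}\le R^C.
\]
Since $\P_0(G^c)\le Cme^{-cL}$, the Cauchy--Schwarz inequality shows that
$\E_0[e^{H+W(z)};G^c]$ decays faster than any power of $R$, uniformly in $z$.
\end{proof}

Now let $c_-<c_*$, and choose $\kappa<\kappa_*$ with $\Phi'(\kappa)>c_-$. By
\eqref{cstar}, $\kappa\Phi'(\kappa)-\Phi(\kappa)<d$. We can therefore choose
$c_+>\Phi'(\kappa)$ and $\delta\in(0,1)$ with
\begin{equation}\label{choice}
\kappa c_+-\Phi(\kappa)<d(1-\delta).
\end{equation}
Let $Z$ be the sum of the $Y_z$ over the $N\asymp R^{d(1-\delta)}$ points
$z\in R^\delta\Z^d$ with $|z|\le R$. The two lemmas give
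\[
\E Z\ge(1-R^{-v})NM(m),\qquad
\E Z^2\le NR^{\kappa c_+}M(m)+(1+R^{-v})N^2M(m)^2.
\]
By \eqref{MR} and \eqref{choice}, $R^{\kappa c_+}/(NM(m))$ is at most a negative
power of $R$. Since $\P\{Z>0\}\ge(\E Z)^2/\E Z^2$, the event $\{Z>0\}$ is likely.
On this event $\log\max_{|x|\le R}u(x)\ge c_-a$. This proves the lower bounds in
Theorems~\ref{th2} and~\ref{th3}.

\section{High moment asymptotics}\label{mo}

\begin{proposition}\label{moments}
In all our settings, $0<A<\infty$ and $\lim_{m\to\infty}m^{-q}\log M(m)=A$.
\end{proposition}

\subsection{The setting of Theorem \ref{th1}}
By \eqref{jensen} and (F3),
\[
\P_0(G)^m\,e^{\theta^2\sigma_r^2m^2/2}\le M(m)\le e^{\theta^2\sigma^2m^2/2}.
\]
Let $m\to\infty$ and then $r\to0$.

\subsection{The setting of Theorems \ref{th2} and \ref{th3}}
For a kernel $\zeta$, $m\geq2$ and $T\ge1$, put
\begin{gather*}
J_{jk}=\int_0^1\!\!\int_0^1\gamma_0(r-s)\,\zeta\big(B_j(Tr)-B_k(Ts)\big)\,dr\,ds,\\
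F(\zeta)=\frac1{mT}\log\E_0\exp\Big\{\frac Tm\sum_{j\ne k}J_{jk}\Big\},
\end{gather*}
where $j,k$ run from $1$ to $m$. When $\zeta$ involves $\gamma$ itself, $J_{jk}$
is the limit given by (F1). We show that $F(\gamma)\to\cE[\gamma]$ as
$m,T\to\infty$, starting with bounded kernels. Let
$K=\sup_{0\le s\le1}\int_0^1\gamma_0(s-r)\,dr<\infty$, with $K=1$ in regime (2).

\begin{lemma}\label{bounded}
If $\zeta=b\gamma_\ep$ with $b,\ep>0$, then $F(\zeta)\to\cE[\zeta]$ as
$m,T\to\infty$.
\end{lemma}

\begin{proof}
For families $\nu=(\nu_s)_{0\le s\le1}$ of measures on $\R^d$, consider the
positive semidefinite form
\[
\langle\nu,\nu'\rangle=\int_0^1\!\!\int_0^1\gamma_0(r-s)
\iint\zeta(x-y)\,\nu_r(dx)\,\nu'_s(dy)\,dr\,ds,\qquad
\|\nu\|^2=\langle\nu,\nu\rangle.
\]
On families of probability measures it takes values in $[0,D]$, where
$D=K\zeta(0)$. With $\pi^j_s=\delta_{B_j(Ts)}$ we have
$J_{jk}=\langle\pi^j,\pi^k\rangle$. Also
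$\cE[\zeta]=\sup_{g\in\cA}\{\|g^2\|^2-\mathcal K(g)\}$, where $g^2$ stands for
the family $g^2(s,x)\,dx$.

\emph{One path.} For a family $\nu$ of probability measures, put
\[
\Psi_T(\nu)=\frac1T\log\E_0\exp\big\{T\big(2\langle\pi^1,\nu\rangle-\|\nu\|^2\big)\big\},
\qquad f_\nu(s,x)=2\int_0^1\gamma_0(s-r)\,\zeta*\nu_r(x)\,dr .
\]
Then $0\le f_\nu\le2D$ and
$2T\langle\pi^1,\nu\rangle=\int_0^Tf_\nu(s/T,B_1(s))\,ds$. Call $\nu$ regular if
$s\mapsto f_\nu(s,\cdot)$ is continuous in the supremum norm. In regime (1) every
$\nu$ is regular, because translation is continuous in $L^1$. In regime (2),
constant families and averages of the $\pi^j$ are regular, because $\zeta$ is
uniformly continuous. Apply Lemma~\ref{A2} to $f_\nu$, and note that
$2\langle g^2,\nu\rangle-\|\nu\|^2\le\|g^2\|^2$, with equality for $\nu=g^2$. We
obtain
\begin{align}
\Psi_T(\nu)&\le\cE[\zeta]+o(1)&&\text{uniformly over regular }\nu,\label{up1}\\
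\liminf_{T\to\infty}\Psi_T(g^2)&\ge\|g^2\|^2-\mathcal K(g)
&&\text{for $g\in\cA$ with $g^2$ regular.}\label{low1}
\end{align}

\emph{Lower bound.} Expanding $\|\sum_j\pi^j-m\nu\|^2\ge0$ gives
\[
\frac1m\sum_{j\ne k}J_{jk}\ge\sum_{j=1}^m\big(2\langle\pi^j,\nu\rangle-\|\nu\|^2\big)-D.
\]
By independence, $F(\zeta)\ge\Psi_T(\nu)-D/m$. Take $\nu=g^2$, with $g$
independent of $s$ in regime (2). Then \eqref{low1} yields
$\liminf F(\zeta)\ge\cE[\zeta]$.

\emph{Upper bound.} Let $U=\frac1{m(m-1)}\sum_{j\ne k}J_{jk}\in[0,D]$ and
$n=\lfloor\sqrt m\rfloor$. For $S\subset\{1,\dots,m\}$ with $n$ elements, put
\[
\nu^S=\frac1n\sum_{k\in S}\pi^k,\qquad
H_S=\sum_{j\notin S}\big(2\langle\pi^j,\nu^S\rangle-\|\nu^S\|^2\big).
\]
Fix the paths and average over all such $S$. By symmetry, the average of
$\sum_{j\notin S}\langle\pi^j,\nu^S\rangle$ is $(m-n)U$, and the average of
$\|\nu^S\|^2$ is at most $U+D/n$. Hence
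\[
\binom mn^{-1}\sum_SH_S\ \ge\ (m-n)\Big(U-\frac Dn\Big)
\ \ge\ (m-1)U-D\Big(n+\frac mn\Big).
\]
All the $H_S$ have the same law. By convexity of the exponential, for any one $S$,
\[
\E_0e^{T(m-1)U}\le e^{TD(n+m/n)}\,\E_0e^{TH_S}
=e^{TD(n+m/n)}\,\E_0e^{T(m-n)\Psi_T(\nu^S)}.
\]
The equality holds because, given $(B_k)_{k\in S}$, the $m-n$ terms of $H_S$ are
independent and identically distributed. The left-hand side is
$e^{mTF(\zeta)}$, so \eqref{up1} gives
\[
F(\zeta)\le D\Big(\frac nm+\frac1n\Big)+\Big(1-\frac nm\Big)\big(\cE[\zeta]+o(1)\big)
=\cE[\zeta]+o(1).\qedhere
\]
\end{proof}

Next we remove the mollification. By dominated convergence,
\[
\omega_\ep:=\int_{\R^d}\frac{1-e^{-\ep|\xi|^2/2}}{1+|\xi|^2}\,\mu(d\xi)
\longrightarrow0\qquad(\ep\to0).
\]

\begin{lemma}\label{rem}
For each $\lambda\in\R$ there is $C_\lambda$ such that
$F(\lambda(\gamma-\gamma_\ep))\le C_\lambda\omega_\ep$ for all $m$, $T\ge1$ and
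$\ep>0$.
\end{lemma}

\begin{proof}
By Fatou's lemma it is enough to treat $\zeta=\lambda(\gamma_{\ep'}-\gamma_\ep)$
with $0<\ep'<\ep$. Convexity of the exponential and symmetry give
\[
\E_0\exp\Big\{\frac1m\sum_{k}T\sum_{j\ne k}J_{jk}\Big\}
\le\E_0\exp\Big\{T\sum_{j=2}^mJ_{j1}\Big\}.
\]
Given $B_1$, the variables $TJ_{j1}$, $j\ge2$, are independent, and
\[
TJ_{j1}=\int_0^T(\gamma_{\ep'}-\gamma_\ep)*\nu_s(B_j(s))\,ds,\qquad
\nu_s=\lambda\int_0^1\gamma_0(s/T-r)\,\delta_{B_1(Tr)}\,dr .
\]
The total variation of $\nu_s$ is at most $|\lambda|K$. By Lemma~\ref{A1}, the
expectation is at most $\exp\{C(m-1)(T+1)\omega_\ep\}$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{moments}]
Let $b>1$ and $1/b+1/b'=1$. By H\"older's inequality,
\begin{align*}
F(\gamma)&\le\tfrac1bF(b\gamma_\ep)+\tfrac1{b'}F\big(b'(\gamma-\gamma_\ep)\big),\\
F(\gamma_\ep/b)&\le\tfrac1bF(\gamma)+\tfrac1{b'}F\big(\tfrac{b'}b(\gamma_\ep-\gamma)\big).
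\end{align*}
With Lemmas~\ref{bounded} and~\ref{rem}, this gives
\[
b\,\cE[\gamma_\ep/b]-C_b\,\omega_\ep\le\liminf_{m,T\to\infty}F(\gamma)
\le\limsup_{m,T\to\infty}F(\gamma)\le b^{-1}\cE[b\gamma_\ep]+C_b\,\omega_\ep<\infty.
\]
Let $\ep\to0$ and then $b\to1$. By Lemma~\ref{A3}, $F(\gamma)\to\cE[\gamma]$ and
$0<\cE[\gamma]<\infty$.

Now take $T=(\beta m)^{2/(2-\alpha)}$ and $\zeta=\gamma$. By Brownian scaling,
the family $\frac{\theta^2}2Q_{jk}(0)$, $j\ne k$, has the same law as the family
$\beta T^{\alpha/2}J_{jk}=\frac TmJ_{jk}$. Therefore
\[
\Lambda_m(\theta):=\log\E_0\exp\Big\{\frac{\theta^2}2\sum_{j\ne k}Q_{jk}(0)\Big\}
=mTF(\gamma)\sim Am^q.
\]
In regime (2), $\log M(m)=\Lambda_m(\theta)$ by (F3). In regime (1), the diagonal
terms are nonnegative and independent, so H\"older's inequality gives
\[
\Lambda_m(\theta)\le\log M(m)\le\frac1b\Lambda_m(\sqrt b\,\theta)
+\frac m{b'}\log\E_0e^{b'\theta^2Q_{11}(0)/2}.
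\]
The last term is $O(m)$ by (F1), and $q>1$. Divide by $m^q$, and let $m\to\infty$
and then $b\to1$.
\end{proof}

\section{Modulus of continuity}\label{con}

Only the following standard form of H\"older continuity is needed. We include a
proof that covers all our settings.

\begin{lemma}\label{holder}
There is $\eta>0$ such that, for every $k\geq2$,
\[
\E\sup_{x\ne y\in[0,1]^d}\Big(\frac{|u(x)-u(y)|}{|x-y|^\eta}\Big)^k<\infty.
\]
\end{lemma}

\begin{proof}
By Kolmogorov's theorem, stationarity and (F2), it suffices to find $\eta>0$ such
that $\|u_\ep(z)-u_\ep(0)\|_k\le C_k|z|^{2\eta}$ for all $k\geq2$, $\ep>0$ and
$|z|\le1$.

Nelson's theorem \cite{Nelson} says that the Ornstein--Uhlenbeck operator
$P_\tau$ of the noise, with $e^{2\tau}=k-1$, is a contraction from $L^2$ to
$L^k$. It maps $e^{\lambda X-\lambda^2\E X^2/2}$, for $X$ linear in the noise, to
the same expression with $\lambda e^{-\tau}$ in place of $\lambda$. Put
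$b=(k-1)\theta^2$ and $\Delta=Q^\ep_{12}(0)-Q^\ep_{12}(z)$. Then (F2) and the
inequality $e^x-e^y\le e^x(x-y)$ give
\[
\|u_\ep(z)-u_\ep(0)\|_k^2
\le2\,\E_0\big[w_1^\ep w_2^\ep\big(e^{bQ^\ep_{12}(0)}-e^{bQ^\ep_{12}(z)}\big)\big]
\le2b\,\E_0\big[w_1^\ep w_2^\ep e^{bQ^\ep_{12}(0)}\Delta\big].
\]
In the setting of Theorem~\ref{th1} we take $\ep=0$. The weights are then bounded
and $|\Delta|\le C\int|1-e^{i\xi\cdot z}|\,\mu(d\xi)\le C|z|^{\delta\wedge1}$,
which is enough.

In the settings of Table~\ref{tab}, the weight $w_1^\ep w_2^\ep e^{bQ^\ep_{12}(0)}$
is bounded in $L^2$, by (F1) and by Lemma~\ref{A1} applied conditionally on $B_2$.
Fix $0<\delta<1\wedge(2-\alpha)$. Apply Lemma~\ref{A1}, again given $B_2$, to
$\pm\Delta$, with $h(\xi)=e^{-\ep|\xi|^2/2}(1-e^{i\xi\cdot z})$. Since
$|h(\xi)|\le2|\xi|^\delta|z|^\delta$, we have $\omega(h)\le C|z|^\delta$, and so
\[
\E_0\Delta^2\le\E_0\big(e^\Delta+e^{-\Delta}-2\big)\le C|z|^\delta .
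\]
The Cauchy--Schwarz inequality completes the proof, with $\eta=\delta/8$.
\end{proof}

\section{Tail probability and proof of the upper bounds}\label{tail}

Let $I(\lambda)=\sup_{\kappa>0}\{\kappa\lambda-\Phi(\kappa)\}$. This function is
continuous and strictly increasing on $(0,\infty)$, and $I(c_*)=d$ by
\eqref{cstar}. The next statement also recovers Theorems 5.1--5.5 of \cite{Chen}.

\begin{theorem}[Chen]\label{th-tail}
In all our settings, for every $\lambda>0$ and every nonempty bounded
$D\subset\R^d$,
\[
\lim_{a\to\infty}a^{-q/(q-1)}\log\P\Big\{\log\sup_{x\in D}u(x)\ge\lambda a\Big\}
=-I(\lambda).
\]
\end{theorem}

\begin{proof}
Define $R$ by $a=(\log R)^{1-1/q}$, so that the claim is that the probability
equals $R^{-I(\lambda)+o(1)}$.

For $0<\lambda'<\lambda$, Chebyshev's inequality and \eqref{MR} give
$\P\{\log u(0)\ge\lambda'a\}\le R^{-I(\lambda')+o(1)}$. Cover $D$ by
$O(R^{d\delta})$ cubes of side $R^{-\delta}$. By Lemma~\ref{holder}, the
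oscillation of $u$ on any one cube exceeds $1$ with probability
$O(R^{-k\delta\eta})$, for every $k$. For large $a$ we have
$e^{\lambda'a}+1\le e^{\lambda a}$, and hence
\[
\P\Big\{\log\sup_Du\ge\lambda a\Big\}
\le CR^{d\delta}\big(R^{-I(\lambda')+o(1)}+R^{-k\delta\eta}\big).
\]
Choosing $\lambda'$ close to $\lambda$, $\delta$ small, and then $k$ large gives
the upper bound.

For the lower bound, use Lemma~\ref{window} with
$c_-=\lambda<\Phi'(\kappa)<c_+$. Since $Y_0\le R^{\kappa c_+}$,
\[
\P\{\log u(0)\ge\lambda a\}\ge R^{-\kappa c_+}\E Y_0=R^{\Phi(\kappa)-\kappa c_++o(1)}.
\]
As $c_+$ and $\Phi'(\kappa)$ decrease to $\lambda$, the quantity
$\Phi(\kappa)-\kappa c_+$ tends to $-I(\lambda)$.
\end{proof}

Finally, let $c>c_*$ and cover the ball of radius $R$ by $O(R^d)$ unit cubes. By
stationarity and Theorem~\ref{th-tail},
\[
\P\Big\{\log\max_{|x|\le R}u(x)\ge ca\Big\}\le R^{d-I(c)+o(1)}.
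\]
Since $I(c)>d$, the complementary event is likely. Together with
Section~\ref{lo}, this proves Theorems~\ref{th1}, \ref{th2} and~\ref{th3}.

\appendix
\section{Auxiliary lemmas}

\subsection{Feynman--Kac bounds}

\begin{lemma}\label{A1}
Let $\gamma$ be as in Table~\ref{tab}. Let
$\zeta(x)=\int e^{i\xi\cdot x}h(\xi)\mu(d\xi)$ be real, where $h\in L^1(\mu)$ and
$|h|\le2$, and put $\omega(h)=\int|h(\xi)|(1+|\xi|^2)^{-1}\mu(d\xi)$. Let
$(\nu_s)$ be a deterministic measurable family of signed measures of total
variation at most $K$. Then, for all $T>0$,
\[
\E_0\exp\Big\{\int_0^T\zeta*\nu_s(B(s))\,ds\Big\}\le\exp\{C(T+1)\,\omega(h)\},
\]
where $C$ depends only on $K$ and $\gamma$.
\end{lemma}

\begin{proof}
Let $H$ be the integral in the exponent, and suppose first that $T\le1$. Order the
times in $H^n$, denote their increments by $r_1,\dots,r_n$, and insert the Fourier
representation of $\zeta$. For every starting point $x$ and every $n\ge1$,
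\[
\frac{|\E_xH^n|}{n!}\le K^n\int_{r_1+\dots+r_n\le1}\int_{(\R^d)^n}
\prod_{l=1}^n|h(\xi_l)|\,e^{-r_l|\xi_l+\dots+\xi_n|^2/2}\,\mu(d\xi_l)\,dr_l .
\]
Since $\gamma\ge0$, for every $y\in\R^d$,
\[
\int e^{-r|\xi+y|^2/2}\mu(d\xi)=\Big|\int e^{iy\cdot x}p_r(x)\gamma(x)\,dx\Big|
\le\gamma_1(0)\,r^{-\alpha/2}.
\]
Use this and $|h|\le2$ to integrate out $\xi_1,\dots,\xi_{n-1}$, in that order.
The remaining integral over $\xi_n$ and $r_n\in[0,1]$ is at most $3\omega(h)$.
Dirichlet's integral in $r_1,\dots,r_{n-1}$ then gives
\[
\frac{|\E_xH^n|}{n!}\le\frac{C^n\,\omega(h)}{\Gamma\big(1+(n-1)(1-\alpha/2)\big)}.
\]
As $\alpha<2$, summing over $n$ yields $\sup_x\E_xe^H\le1+C\omega(h)$. For general
$T$, apply the Markov property at integer times.
\end{proof}

\begin{lemma}\label{A2}
Let $s\mapsto f(s,\cdot)$ be a continuous map from $[0,1]$ to $C_b(\R^d)$, with
$0\le f\le D$. Put
\begin{align*}
L_T(f)&=\frac1T\log\E_0\exp\Big\{\int_0^Tf(s/T,B(s))\,ds\Big\},\\
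L(f)&=\sup_{g\in\cA}\Big\{\int_0^1\!\!\int_{\R^d}fg^2\,dx\,ds-\mathcal K(g)\Big\}.
\end{align*}
Then $\liminf_{T\to\infty}L_T(f)\ge L(f)$. Moreover
$L_T(f)\le L(f)+T^{-1}\log(CT^d)$ for $T\ge1$, where $C$ depends only on $D$
and~$d$.
\end{lemma}

\begin{proof}
Both $L_T$ and $L$ are $1$-Lipschitz in the supremum norm. It is therefore enough
to prove the claims when $f(s,\cdot)=f_i$ on $[(i-1)/n,i/n)$, $i=1,\dots,n$, with
$C$ independent of $n$. Let $\lambda_i\ge0$ be the top of the spectrum of
$H_i=\frac12\Delta+f_i$ on $L^2(\R^d)$. By Rayleigh's formula,
$L(f)=n^{-1}\sum_i\lambda_i$.

For the upper bound, the paths with $|B(T)|>T^2$ contribute at most
$e^{DT}\P_0\{|B(T)|>T^2\}\le C$. For the other paths, bound $f$ by $D$ up to time
$1$. Then use the Feynman--Kac formula and $\|e^{\tau H_i}\|=e^{\tau\lambda_i}$.
Their contribution is at most
\[
e^D\,\|p_1\|_2\,e^{TL(f)}\,\|\mathbf 1_{\{|x|\le T^2\}}\|_2\le CT^de^{TL(f)}.
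\]

For the lower bound, let $\lambda_i'<\lambda_i$. Choose bounded, compactly
supported $g_i\ge0$ in $W^{1,2}$ with $\|g_i\|_2=1$ and Rayleigh quotient at least
$\lambda_i'$ for $H_i$. Let $O$ be a centered ball containing all the supports.
There is $c>0$ such that $\mathbf 1_O\ge cg_i$, and $p_1(x-\cdot)\ge cg_i$ for
all $x\in O$. So for $x\in O$ and $\tau=T/n\ge1$,
\[
\E_x\Big[e^{\int_0^\tau f_i(B(s))ds};\,B(\tau)\in O\Big]
\ge c^2\big(g_i,e^{(\tau-1)H_i}g_i\big)_{L^2}\ge c^2e^{(\tau-1)\lambda_i'}.
\]
The last step is Jensen's inequality for the spectral measure of $g_i$. Multiply
these $n$ bounds, using the Markov property, and let $T\to\infty$.
\end{proof}

\subsection{Variations}

\begin{lemma}\label{A3}
In the settings of Table~\ref{tab}, $\cE[\gamma]>0$ and, for every $b>0$,
\[
\lim_{\ep\to0}\cE[b\gamma_\ep]=\cE[b\gamma]=b^{2/(2-\alpha)}\cE[\gamma].
\]
In the setting ${\rm(2)}\times{\rm(III)}$, $\cE[\gamma]=1/6$.
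\end{lemma}

\begin{proof}
Replacing $g(s,x)$ by $c^{d/2}g(s,cx)$ multiplies the two terms in \eqref{var},
for $\zeta=\gamma$, by $c^\alpha$ and $c^2$. Small $c$ gives positivity, and
$c=b^{1/(2-\alpha)}$ gives the scaling identity.

By Parseval's formula, the first term in \eqref{var} for $\zeta=\gamma_\ep$,
$\ep\ge0$ (with $\zeta=\gamma$ when $\ep=0$), equals
\[
\int_{\R^d}e^{-\ep|\xi|^2/2}\Big[\int_0^1\!\!\int_0^1\gamma_0(r-s)\,
\widehat{g^2}(r,\xi)\,\overline{\widehat{g^2}(s,\xi)}\,dr\,ds\Big]\mu(d\xi).
\]
The bracket is nonnegative, so this increases to its value at $\ep=0$ as
$\ep\downarrow0$. The suprema therefore converge too.

For the last claim, let $\|g\|_2=1$ and $G(x)=\int_{-\infty}^xg^2-\frac12$.
Integration by parts gives $\int g^4=-2\int Ggg'$, and
$\int G^2g^2=\int_{-1/2}^{1/2}y^2\,dy=\frac1{12}$. Hence
\[
\int g^4-\frac12\int(g')^2=\frac16-\frac12\int(g'+2Gg)^2 .
\]
The last integral vanishes for $g(x)=1/(\sqrt2\cosh x)$.
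\end{proof}

\end{document}
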